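\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bv}{\operatorname{bv}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Levinson's theorem and boundary values]{Levinson's theorem and boundary values of zero solutions for arbitrary hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every hypoelliptic constant coefficient operator $P(D_x,D_t)$ on $\R^{d+1}$ we determine all monotone majorants $M$ such that the zero solutions with $|f(x,t)|\le M(|t|)$ form a normal family. The criterion depends on a rational exponent and on which of three types $P$ belongs to. Levinson's $\log\log$ condition is one of its cases. We then show that the same criterion decides which growth conditions admit a boundary value theory, and we identify the space of boundary values whenever it holds. No semi-ellipticity is assumed.\\

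\noindent Keywords: Hypoelliptic operators; Levinson's $\log\log$ theorem; Boundary values; Ultradistributions.\\

\noindent MSC 2020: 35H10; 35B45; 46F20; 32U05
\end{abstract}
\maketitle

\section{Introduction}
Ultradistributions can be represented as jumps across a hyperplane of holomorphic functions \cite{Komatsu}, of harmonic functions \cite{Komatsu1991,DV} and of solutions of the heat equation \cite{Matsuzawa}. For distributions, Langenbruch \cite{L78} obtained such a representation for every hypoelliptic operator $P(D)=P(D_x,D_t)$, using zero solutions that grow like a power of $1/|t|$. He also studied formal boundary values of solutions of unrestricted growth and identified them for certain semi-elliptic operators \cite{L79a,L79b}. Debrouwere and Kalmes \cite{DK} set out to extend \cite{L78} to ultradistributions. Their representation theorem assumes that two indices $a_0$ and $b_0$ of $P$ agree. This forces $P$ to be semi-elliptic with the same degree in all the variables $x_i$ (see Section \ref{s:ex}).

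For a general operator one first has to know whether a boundary value theory exists at all. It cannot exist if solutions that are smooth across $t=0$ can converge, under a fixed growth bound, to a solution that is singular there. Call a non-increasing function $M:(0,\infty)\to[1,\infty)$ a \emph{majorant}, and write $C^\infty_P(V)=\{f\in C^\infty(V)\,|\,P(D)f=0\}$. We say that $M$ has the \emph{Levinson property} if
\[
\{f\in C^\infty_P(V)\,|\,|f(x,t)|\le M(|t|)\text{ for }t\ne0\}
\]
is a normal family for every open $V\subseteq\R^{d+1}$. For holomorphic functions this holds precisely when $\int_0^1\log^+\log M<\infty$, by theorems of Levinson \cite{Levinson} and Beurling \cite{Beurling}. The same condition is sufficient for harmonic functions (Dyn'kin \cite{Dy96}, Logunov \cite{Logunov}) and for elliptic equations with a three balls inequality (Logunov and Papazov \cite{LP}). The question is posed for general differential operators in \cite{LP}. We know of no earlier answer beyond the elliptic case, even for the heat equation.

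We solve both problems for all hypoelliptic operators. In Subsection \ref{ss:pdo} we attach to $P$ a rational number $\theta>0$ and a type I, II or III, both defined by semialgebraic conditions. Put
\[
J_S(\omega)=\int_S^{\Lambda(S)}\frac{\omega(s)}{s^{1+\theta}}\,ds,\qquad
\Lambda(S)=\begin{cases}\infty&\text{for type I},\\ S^2&\text{for type II},\\ 2S&\text{for type III},\end{cases}
\]
for $S\ge2$, and $\omega_M(s)=\inf_{t>0}(\log M(t)+st)$.

\begin{theorem}\label{t:A}
Let $P(D)$ be hypoelliptic. A majorant $M$ has the Levinson property if and only if $J_S(\omega_M)\to0$ as $S\to\infty$. This always holds if $\theta>1$, and also if $\theta=1$ and $P$ is of type III. It is equivalent to
\begin{itemize}
\item[$(a)$] $\int_0^1\log^+\log M(t)\,dt<\infty$, for $\theta=1$ and type I;
\item[$(b)$] $t\log^+\log M(t)\to0$ as $t\to0$, for $\theta=1$ and type II;
\item[$(c)$] $\int_0^1(t^{-1}\log M(t))^{1-\theta}dt<\infty$, for $\theta<1$ and type I;
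\item[$(d)$] $\log M(t)=o(t^{-\theta/(1-\theta)})$ as $t\to0$, for $\theta<1$ and type III.
\end{itemize}
\end{theorem}

All four cases occur. Elliptic operators fall under $(a)$. For the heat operator $\partial_t-\Delta_x$ the exact condition is $\int_0^1\sqrt{\log M(t)/t}\,dt<\infty$. If $P$ is not hypoelliptic, then no majorant has the Levinson property: there are exponential solutions with bounded growth rates and unbounded frequencies. Thus Theorem \ref{t:A} settles the problem for all constant coefficient operators and all monotone majorants.

We turn to boundary values. A \emph{weight function} is a continuous, concave, non-decreasing $\omega:[0,\infty)\to[0,\infty)$. We set $\omega^*(t)=\sup_{s\ge0}(\omega(s)-st)$ for $t>0$. Following \cite{DK}, we let $[\omega]$ stand for the Beurling case $(\omega)$ or the Roumieu case $\{\omega\}$, and we put statements for the latter in parentheses. Let $V\subseteq\R^{d+1}$ be open and $X=V\cap\R^d$. The space $C^\infty_{P,[\omega]}(V\backslash X)$ consists of all $f\in C^\infty_P(V\backslash X)$ such that, for every open $W\Subset V$,
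\[
\sup_{W\backslash X}|f(x,t)|e^{-(k\omega)^*(|t|)}<\infty\quad\text{for some $k>0$ (for all $k>0$)}.
\]
It carries the projective limit over $W$ of the inductive (projective) limits over $k$.

Let $m=\deg_\tau P(\xi,\tau)$. For $\varphi=(\varphi_0,\dots,\varphi_{m-1})\in\D(\R^d)^m$ we define
\[
\cL\varphi(\zeta,\tau)=\sum_{j=0}^{m-1}\tau^j\int\varphi_j(x)e^{ix\zeta}dx,\qquad
\|\varphi\|_\omega=\max_{0\le l<m}\sup_{Z_l}|\partial_\tau^l\cL\varphi(\xi,\tau)|e^{\omega(|\im\tau|)}.
\]
Here $Z_l$ is the set of $(\xi,\tau)\in\R^d\times\C$ such that $\tau$ is a zero of $P(\xi,\cdot)$ of order greater than $l$. For a compact convex $K\subset\R^d$, let $\D_{P,[\omega]}(K)$ be the space of $\varphi\in\D_K^m$ with $\|\varphi\|_{k\omega}<\infty$ for all $k>0$ (for some $k>0$), with its projective (inductive) topology. Let $\D'_{P,[\omega]}(X)$ be the space of linear forms on the span of these spaces, $K\subset X$, that are continuous on each of them. The boundary value of $f$ is
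\begin{equation}\label{e:bv}
\br{\bv f,\varphi}=\lim_{t,t'\to0^+}\sum_{j=0}^{m-1}\int\big(D_t^jf(x,t)-D_t^jf(x,-t')\big)\varphi_j(x)\,dx.
\end{equation}

\begin{theorem}\label{t:B}
Let $P(D)$ be hypoelliptic. Let $\omega$ be a weight function with $\log s=o(\omega(s))$, and with $\omega(s)=o(s)$ in the Beurling case. The following are equivalent:
\begin{itemize}
\item[$(i)$] $J_S(\omega)$ tends to zero (is bounded) as $S\to\infty$.
\item[$(ii)$] For every open $V$ that is $P$-convex for supports, the sequence
\[
0\longrightarrow C^\infty_P(V)\longrightarrow C^\infty_{P,[\omega]}(V\backslash X)\xrightarrow{\ \bv\ }\D'_{P,[\omega]}(X)\longrightarrow0
\]
is well-defined and exact.
\item[$(iii)$] For every such $V$, the space $C^\infty_P(V)$ is closed in $C^\infty_{P,[\omega]}(V\backslash X)$.
\end{itemize}
\end{theorem}

Each root $\tau(\xi)$ of $P$ thus carries its own ultradistribution weight $\omega(|\im\tau(\xi)|)$. In general the boundary values do not form a Cartesian power of a scalar space. By $(iii)$, when $(i)$ fails no other Hausdorff space can serve as the target of a continuous boundary value mapping with kernel $C^\infty_P(V)$. For the growth $\exp(k|t|^{-\beta})$, the Beurling case of the theorem applies exactly when $\beta(1-\theta)<\theta$. The Roumieu case with $\omega(s)=s$ imposes no growth condition. It shows that Langenbruch's formal boundary values $C^\infty_P(V\backslash X)/C^\infty_P(V)$ form a Hausdorff space for all these $V$ exactly when $\theta>1$, or $\theta=1$ and $P$ is of type III, and it identifies them in that case.

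Our method differs from the power series technique of \cite{DK} and from the propagation of smallness in \cite{LP}. We build a plurisubharmonic function near the zero variety of $P$ out of one bump for each dyadic scale. A $\bar\partial$-problem with this weight splits a point evaluation into two functionals, one on each side of $t=0$. Proving Levinson's theorem by duality is an idea of Dyn'kin \cite{Dy72,Dy96}. The use of plurisubharmonic functions on the zero variety, and the gluing of local ones by taking maxima, come from the Phragm\'en--Lindel\"of theory of H\"ormander \cite{H73} and Meise, Taylor and Vogt \cite{MTV}. The exponent $\theta$ is an anisotropic relative of the quantity $\sigma_P$ in \cite[Section 11.3]{H2}.

Section \ref{s:pre} introduces $\theta$ and the type. The plurisubharmonic function is constructed in Section \ref{s:psh}. Section \ref{s:est} decides when the basic estimate for zero solutions holds, and Section \ref{s:bv} establishes the existence of boundary values. The two theorems are proved in Section \ref{s:main}. Section \ref{s:ex} contains examples.

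\section{Preliminaries}\label{s:pre}
\subsection{Partial differential operators}\label{ss:pdo}
Throughout, $d\ge1$, $D=-i\partial$, and $P$ is a non-constant hypoelliptic polynomial. We may assume that $P$ is monic of degree $m\ge1$ in $\tau$ \cite[Example 11.2.8]{H2}. We write $z=(\zeta,\tau)\in\C^d\times\C$ and $\br z=2+|z|$. The letters $\xi,\eta$ denote points of $\R^d$. Constants $C,N$ may change from line to line.

Let $\tau_1(\zeta),\dots,\tau_m(\zeta)$ be the roots of $P(\zeta,\cdot)$, ordered so that the numbers $y_j(\zeta)=|\im\tau_j(\zeta)|$ are non-decreasing in $j$. The $y_j$ are continuous and semialgebraic, and $|\tau_j(\zeta)|\le C\br\zeta^{\deg P}$. By \cite[Theorem 11.1.3]{H2} there is $\gamma>0$ such that
\begin{equation}\label{e:hypo}
\br\xi^\gamma\le C(1+y_1(\xi)),\qquad|\partial^\beta P(w)|\le C|w|^{-\gamma|\beta|}|P(w)|\quad\text{for large }w\in\R^{d+1}.
\end{equation}
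We use two facts from real algebraic geometry \cite[Appendix A.2]{H2}, \cite{BCR}. A semialgebraic function of $s$ is either zero for large $s$ or asymptotic to $cs^q$ with $c\ne0$ and $q$ rational. The fibres of a semialgebraic family have a uniformly bounded number of components.

For $s\ge1$ put
\[
\widetilde P(\xi,\tau;s)=\sum_{l=0}^ms^l|\partial_\tau^lP(\xi,\tau)|\asymp\prod_{j=1}^m(s+|\tau-\tau_j(\xi)|),
\]
where the constants in $\asymp$ depend only on $m$.

\begin{definition}
The exponent $\theta=\theta(P)$ is the largest number such that, for some $C$,
\[
s^{\theta|\alpha|}|\partial_\xi^\alpha P(\xi,\tau)|\le C\widetilde P(\xi,\tau;s),\qquad(\xi,\tau)\in\R^{d+1},\ s\ge1,\ \alpha\in\N_0^d.
\]
\end{definition}

To see that $\theta$ exists, let $\alpha\ne0$ with $\partial_\xi^\alpha P\ne0$. The function $\sup_{\xi,\tau}|\partial_\xi^\alpha P|/\widetilde P$ of $s$ is finite, non-increasing and semialgebraic. It decays like a power of $s$: use $\widetilde P\ge s^m$ where $|(\xi,\tau)|\le s^\delta$, with $\delta$ small, and \eqref{e:hypo} elsewhere. So it is asymptotic to $c_\alpha s^{-q_\alpha}$ with $q_\alpha>0$ rational, and $\theta=\min q_\alpha/|\alpha|$. In particular, there are $\alpha\neq0$ and $c>0$ such that for every large $s$
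\begin{equation}\label{e:sharp}
s^{\theta|\alpha|}|\partial_\xi^\alpha P(\xi,\tau)|\ge c\widetilde P(\xi,\tau;s)\quad\text{for some }(\xi,\tau)\in\R^{d+1}.
\end{equation}
A polynomial of degree at most $m$ is controlled on a disc by its values on a concentric interval of comparable length. Hence, for all $\alpha$, real $(\xi,\tau)$ and complex $\tau'$,
\begin{equation}\label{e:cplx}
s^{\theta|\alpha|}|\partial_\xi^\alpha P(\xi,\tau')|\le C\widetilde P(\xi,\tau;s)\qquad\text{if }|\tau'-\tau|\le2s.
\end{equation}

\begin{lemma}\label{l:gap}
There are $c_0\in(0,1)$ and $s_0\ge2$ with the following property. For all $\xi$ and $s\ge s_0$ there is $\bar s=\bar s(\xi,s)\in[s,2s]$ such that
\[
|P(\zeta,\tau)|\ge1\qquad\text{if }|\zeta-\xi|\le c_0s^\theta\text{ and }|\im\tau|=\bar s.
\]
For such $\zeta$, if one of $y_j(\xi),y_j(\zeta)$ is at most $s$, then the other is at most $2s$. Consequently, for all $\xi\in\R^d$ and $\zeta\in\C^d$,
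\begin{equation}\label{e:slow}
\max\{y_j(\xi),y_j(\zeta)\}\le2\min\{y_j(\xi),y_j(\zeta)\}+C(1+|\zeta-\xi|)^{1/\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\bar s\in[s,2s]$ at distance at least $s/(2m+2)$ from every $y_j(\xi)$. If $|\im\tau|=\bar s$, then $|\tau-\tau_j(\xi)|\ge s/(2m+2)$ for all $j$. Thus $\widetilde P(\xi,\re\tau;s)\le C|P(\xi,\tau)|$. For small $c_0$, Taylor's formula and \eqref{e:cplx} give
\[
|P(\zeta,\tau)|\ge\tfrac12|P(\xi,\tau)|\ge\tfrac12(s/(2m+2))^m,
\]
which is at least $1$ for large $s$. So $y_j-\bar s$ has constant sign on the ball, which proves the second claim. For \eqref{e:slow}, let $s$ be the largest of $s_0$, $\min\{y_j(\xi),y_j(\zeta)\}$ and $(|\zeta-\xi|/c_0)^{1/\theta}$.
\end{proof}

Put $Y_j(\xi,s)=\max\{y_j(\eta)\,|\,|\eta-\xi|\le s^\theta\}$. By \eqref{e:slow} there is $C_0\ge1$ with
\begin{equation}\label{e:Y}
Y_j(\xi,s)\le C_0s\qquad\text{if }s\ge\max\{1,y_j(\xi)\}.
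\end{equation}
The type of $P$ records over how long a range of scales this bound can be sharp.

\begin{definition}
Let $0<c\le1\le a\le b<\infty$. The interval $[a,b]$ is a \emph{$c$-window} if there are $\xi$ and $j$ such that $y_j(\xi)\le a$ and $Y_j(\xi,s)\ge cs$ for all $s\in[a,b]$. Let $\lambda(c,a)$ be the supremum of $a$ and of all such $b$. We say that $P$ is of \emph{type I} if $\lambda(c,a)=\infty$ for some $c,a$; of \emph{type III} if $\sup_a\lambda(c,a)/a<\infty$ for every $c$; and of \emph{type II} otherwise.
\end{definition}

\begin{lemma}\label{l:type}
\begin{itemize}
\item[$(i)$] For type I there is $c$ such that $\lambda(c,a)=\infty$ for all large $a$.
\item[$(ii)$] For type II there are $c,\delta>0$ such that $\lambda(c,a)>a^{1+\delta}$ for all large $a$. Moreover, there is $A$ such that $\lambda(c,a)\le(2a/c)^A$ for all $c,a$.
\item[$(iii)$] For type III there is $A$ such that $\lambda(c,a)\le(2/c)^Aa$ for all $c,a$.
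\end{itemize}
\end{lemma}
\begin{proof}
A subinterval of a $c$-window is a $c$-window. So $\lambda$ is non-decreasing in $a$, which gives $(i)$. It is also non-increasing in $c$, and semialgebraic because $\theta$ is rational. The other claims follow from the asymptotics of the semialgebraic functions $a\mapsto\lambda(c,a)/a$, $u\mapsto\lambda(1/u,u)$ and $u\mapsto\sup_a\lambda(1/u,a)/a$.
\end{proof}

We also need an interior estimate. For each $\beta$ there are $C,N$ such that
\begin{equation}\label{e:int}
|D^\beta f(w)|\le Cr^{-N}\sup_{B(w,r)}|f|,\qquad f\in C^\infty_P(B(w,r)),\ 0<r\le1.
\end{equation}
Indeed, a fundamental solution $E$ differs by a smooth function from the inverse Fourier transform of $(1-\chi)/P$, for a suitable cut-off $\chi$. By \eqref{e:hypo}, $w^\alpha D^\beta E$ is bounded near $0$ once $|\alpha|$ is large in terms of $\beta$. Now use $f=f*P(D)((1-\psi(\cdot/r))E)$ near $w$, where $\psi\in\D(B(0,1))$ equals $1$ near $0$. In particular, locally bounded families of zero solutions are normal.

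\subsection{Weight functions}
If $\omega$ is a weight function, then $\omega(s)/s$ is non-increasing, $\omega(s)=\inf_{t>0}(\omega^*(t)+st)$ and $(k\omega)^*(t)=k\omega^*(t/k)$. We call $\omega$ \emph{regular} if $\log s=o(\omega(s))$ and $\omega(s)=o(s)$. We call it \emph{admissible} if $J_S(\omega)\to0$. An admissible $\omega$ satisfies $\omega(s)=o(s^\theta)$.

For a majorant $M$, the function $\omega_M$ is a weight function, $\omega_M(s)=o(s)$, and
\begin{equation}\label{e:M}
\omega_M^*\le\log M\le(2\omega_M)^*.
\end{equation}
The second inequality holds because $\omega_M(s)\ge\log M(t)$ for $s=t^{-1}\log M(t)$.

\begin{lemma}\label{l:sum}
If $\omega$ is admissible, then
\[
\lim_{S\to\infty}\ \sup_{\xi,j}\int_{\max\{S,y_j(\xi)\}}^\infty\frac{\omega(Y_j(\xi,s))}{s^{1+\theta}}\,ds=0.
\]
\end{lemma}
\begin{proof}
For type I this follows from \eqref{e:Y}. Consider the other two types. The part of the integral where $Y_j\le1$ is $O(S^{-\theta})$. The remaining $s$ are covered by the sets $W_n$, $n\in\N_0$, on which $Y_j>1$ and $cs\le Y_j\le2C_0cs$ with $c=2^{-n}$. The set $W_n$ lies in a bounded number of $c$-windows $[a,b]$ with $a\ge S$, the bound being independent of $\xi,n,S$. After the substitution $u=cs$, each window contributes at most
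\[
2C_0c^\theta\int_{\max\{ca,1/(2C_0)\}}^{cb}\frac{\omega(u)}{u^{1+\theta}}\,du.
\]
Let $a'=\max\{ca,2\}$. By Lemma \ref{l:type}, $cb\le(a')^{A(2n+2)}$ for type II and $cb\le2^{A(n+1)}a'$ for type III. So $[a',cb]$ is covered by $C(n+1)$ intervals $[R,\Lambda(R)]$ with $R\ge a'$. The contribution of $W_n$ is therefore at most $C(n+1)2^{-n\theta}$. For fixed $n$ it tends to $0$ as $S\to\infty$, uniformly in $\xi$. Summing over $n$ gives the result.
\end{proof}

\subsection{Complex analysis}
For $\mu\in\mathscr E'(\R^{d+1})$ we set $\cL\mu(z)=\br{\mu,e^{i(x\zeta+t\tau)}}$. For a compact convex $K\subset\R^d$, let $h_K$ be its support function and $K_\eps=K+\overline B(0,\eps)$. We write $F\equiv G$ if $(F-G)/P$ is holomorphic. The following results are standard.
\begin{itemize}
\item[(T1)] Let $\phi$ be plurisubharmonic on a pseudoconvex open set and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form there. Then $\bar\partial v=\alpha$ has a solution with $\int|v|^2e^{-\phi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-\phi}$, if the right side is finite \cite[Theorem 4.4.2]{HSCV}.
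\item[(T2)] If $q$ is a monic polynomial of degree $m$ and $h$ is holomorphic near $|\tau-\tau_0|\le r$, then $r^m|h(\tau_0)|\le\max_{|\tau-\tau_0|=r}|qh|$. Hence $|h(\zeta)|\le C_Q\sup_{B(\zeta,1)}|Qh|$ for a polynomial $Q\ne0$ on $\C^d$ and holomorphic $h$ \cite[Section 7.3]{H1}.
\item[(T3)] If $\cL\mu\equiv0$, then $\mu$ annihilates every zero solution defined near the convex hull of its support \cite[Theorem 7.3.2]{H1}.
\item[(T4)] For a monic polynomial with holomorphic coefficients, the logarithm of the largest modulus of the roots is plurisubharmonic or identically $-\infty$ \cite{Vesentini}.
\end{itemize}

\section{A plurisubharmonic function near the zero variety}\label{s:psh}
The set $\Omega=\{z\in\C^{d+1}\,|\,|P(z)|<1\}$ is pseudoconvex. The next result is the source of all our sufficiency statements.

\begin{proposition}\label{p:psh}
Let $\omega$ be admissible and let $\eps>0$. There are a plurisubharmonic function $u$ on $\Omega$ and a constant $C$ such that
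\[
u(z)\le\eps|\im\zeta|-\omega(|\im\tau|)+C\ \text{ on }\Omega,\qquad u(z)\ge0\ \text{ if }|\im\tau|\le1.
\]
\end{proposition}
\begin{proof}
Fix $\xi$. For $s\ge s_0$ put $w=(\zeta-\xi)/(c_0s^\theta)$ and
\[
U_s=\{z\in\Omega\,|\,|w|<1,\ |\im\tau|<\bar s(\xi,s)\}.
\]
Define
\[
b_s(z)=\begin{cases}\max\{4|\im w|-1,\ 2|\im w|^2-2|\re w|^2\},&z\in U_s,\\ 4|\im w|-1,&z\in\Omega\backslash U_s.\end{cases}
\]
The second entry of the maximum is pluriharmonic, and it is strictly smaller than the first where $|w|=1$. By Lemma \ref{l:gap}, the boundary of $U_s$ in $\Omega$ lies in $\{|w|=1\}$. So $b_s$ is continuous and plurisubharmonic on $\Omega$. Clearly $b_s\le4|\im w|$ everywhere and $|b_s|\le4|w|$ on $U_s$. Also $b_s\ge0$ if $\re\zeta=\xi$ and $|\im\tau|\le1$.

Let $C_1\ge4$ be a constant depending only on $P$, to be fixed below. Set
\[
u_\xi=\sum_{k\ge k_0}N_kb_{2^k},\qquad N_k=3\sum_{j:\ y_j(\xi)\le C_12^k}\omega(Y_j(\xi,2^{k+2})).
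\]
Compare the $k$-th term of $\sum N_k2^{-k\theta}$ with the integral of Lemma \ref{l:sum} over $[C_12^k,C_12^{k+1}]$. This yields $k_0$, independent of $\xi$, such that $2^{k_0}\ge s_0$ and $\sum_{k\ge k_0}N_k2^{-k\theta}\le c_0\eps/8$. Hence the series for $u_\xi$ converges locally uniformly, and $u_\xi\le\frac\eps2|\im\zeta|$. We claim that
\begin{equation}\label{e:uxi}
u_\xi(z)\le\eps|\im\zeta|-\omega(|\im\tau|)+C
\end{equation}
with $C$ independent of $\xi$. Then the upper semicontinuous regularization of $\sup_\xi u_\xi$ has both required properties.

Let $z\in\Omega$, $y=|\im\tau|$ and $\eta=\re\zeta$. Fix a small $c_1>0$. If $y$ is bounded or $|\im\zeta|\ge c_1y^\theta$, then \eqref{e:uxi} follows from $\omega(y)=o(y^\theta)$. So suppose that $y$ is large and $|\im\zeta|<c_1y^\theta$. Since $|P(z)|<1$, there is $j$ with $|y-y_j(\zeta)|<1$. For $c_1$ small enough, \eqref{e:slow} gives $y/3\le y_j(\eta)\le3y$. Choose $k\ge k_0$ with
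\[
2^{k+1}\le\max\{y,|\eta-\xi|^{1/\theta}\}<2^{k+2}.
\]
Then $z\notin U_{2^k}$, so $u_\xi(z)\le\frac\eps2|\im\zeta|-N_k$. By \eqref{e:slow}, $y_j(\xi)\le C_12^k$ for a constant $C_1$ depending only on $P$. This fixes $C_1$. Finally $y\le3y_j(\eta)\le3Y_j(\xi,2^{k+2})$, whence $\omega(y)\le N_k$. This proves \eqref{e:uxi}.
\end{proof}

\section{Estimates for zero solutions of $P(D)$}\label{s:est}
In this section we show that admissibility is sufficient and necessary for the following estimate.

\begin{proposition}\label{p:suff}
Let $\omega$ be regular and admissible, and let $0<\eps\le1$. There is $C$ such that
\[
|f(0,t_0)|\le C\sup_{|x|\le2\eps,\ 0<|t|\le3\eps}|f(x,t)|e^{-\omega^*(|t|)}
\]
for all $|t_0|\le\eps$ and all zero solutions $f$ defined near $\overline B(0,2\eps)\times[-3\eps,3\eps]$.
\end{proposition}

The proof rests on two lemmas. Let $\Omega'=\{|P|<1/2\}$, and let $\phi$ be a Lipschitz continuous plurisubharmonic function on $\C^{d+1}$. We denote by $\cA(\phi,N)$ the set of holomorphic functions $F$ on $\Omega'$ such that for each $a\in\C^{d+1}$ there is a holomorphic $F_a$ on $\Omega'\cap B(a,1)$ with
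\[
F_a\equiv F,\qquad|F_a|\le\br a^Ne^{\phi(a)}.
\]
The first lemma is a form of the Ehrenpreis--Palamodov extension theorem.

\begin{lemma}\label{l:ext}
There are $C,N'$ such that for every $F\in\cA(\phi,N)$ there is an entire function $G$ with $G\equiv F$ on $\Omega'$ and $|G(z)|\le C\br z^{N'}e^{\phi(z)}$.
\end{lemma}
\begin{proof}
Let $(\psi_a)$ be a smooth partition of unity consisting of lattice translates of one function, with $\psi_a$ supported in $B(a,1/2)$. Let $\chi\in\D(\C)$ equal $1$ near $0$ and be supported in the disc of radius $1/4$. Put $F'=\chi(P)\sum\psi_aF_a$. Then $\bar\partial F'=P\alpha$ with a smooth closed form $\alpha$. Near the support of $\psi_b$ it is given by
\[
\alpha=\frac{\bar\partial(\chi\circ P)}P\sum_a\psi_aF_a+\chi(P)\sum_a\frac{F_a-F_b}P\,\bar\partial\psi_a.
\]
If $|P(z)|\le1/4$, then $\Omega'$ contains a ball of radius $c\br z^{-\deg P}$ about $z$. So (T2) yields $|\alpha|\le C\br z^{N_1}e^\phi$. Use (T1), with weight $2\phi$ plus a large multiple of $\log(1+|z|^2)$, to solve $\bar\partial v=\alpha$. Then $G=F'-Pv$ is entire. The quotient $(G-F)/P$ is smooth on $\Omega'$, hence holomorphic. Since $\phi$ is Lipschitz, the weighted $L^2$ bound for $G$ gives the pointwise one.
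\end{proof}

Let $\omega$ be regular and $0<\eps\le1$. Choose $y_\eps>0$ at which the right derivative of $16\omega$ is at most $\eps$. Let $H=-16\omega$ on $[y_\eps,\infty)$, and continue $H$ to the left with slope $-\eps$. Then $H$ is convex and Lipschitz, and
\[
H(y)=-16\omega(y)+O(1)\quad(y\ge0),\qquad H(y)=\eps|y|+O(1)\quad(y\le0).
\]
For a compact convex $K\subset\R^d$ set $\phi_\pm(z)=h_K(-\im\zeta)+H(\pm\im\tau)$.

\begin{lemma}\label{l:mu}
For every $F\in\cA(\phi_+,N)$ there is a distribution $\mu$ supported in $K\times[0,\eps]$ such that $\cL\mu\equiv F$ and
\[
|\br{\mu,f}|\le C\sup_{x\in K_\eps,\ 0<t\le3\eps}|f(x,t)|e^{-\omega^*(t)}
\]
for all zero solutions $f$ defined near $K_\eps\times[0,3\eps]$. The constant $C$ is independent of $F$ and $f$. The same holds for $\phi_-$ with $t$ replaced by $-t$.
\end{lemma}
\begin{proof}
Take $G$ from Lemma \ref{l:ext}. By the Paley--Wiener--Schwartz theorem, $G=\cL\mu$ with $\mu$ supported in $K\times[0,\eps]$. For $y\ge0$ and real $(\xi,\tau)$ we have
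\[
|\cL(e^{-yt}\mu)(\xi,\tau)|=|G(\xi,\tau+iy)|\le C\br{(\xi,\tau)}^{N'}\br y^{N'}e^{-16\omega(y)}.
\]
Let $\psi$ be a test function supported in $K_\eps\times[-2r,2r]$, where $r\le\eps$. Write $\br{\mu,\psi}=\br{e^{-yt}\mu,e^{yt}\psi}$ and absorb powers of $y$ into $e^{8\omega(y)}$. For a fixed integer $L$ we obtain
\begin{equation}\label{e:flat}
|\br{\mu,\psi}|\le C\inf_{y\ge0}e^{2ry-8\omega(y)}\|\psi\|_{C^L}=Ce^{-8\omega^*(r/4)}\|\psi\|_{C^L}.
\end{equation}
Since $\omega^*(r/4)\ge\omega(1/r)-1/4$, the function $e^{-\omega^*(r/4)}$ tends to $0$ faster than every power of $r$.

Let $\kappa\in\D_{K_{\eps/2}}$ equal $1$ near $K$, and let $\rho\in\D((-2,2))$ equal $1$ near $[-1,1]$. Put $r_n=2^{-n}\eps$ and $\rho_n(t)=\rho(t/r_n)$. By \eqref{e:flat}, $\br{\mu,\kappa\rho_nf}\to0$. Therefore
\[
\br{\mu,f}=\sum_{n\ge0}\br{\mu,\kappa(\rho_n-\rho_{n+1})1_{t>0}f}.
\]
The $n$-th test function is supported in $r_n/2\le t\le2r_n$. Apply \eqref{e:int} on balls of radius $r_n/4$, and then \eqref{e:flat}. The $n$-th term is at most $Cr_n^{-N}e^{-7\omega^*(r_n/4)}$ times the supremum in the statement. These factors are summable.
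\end{proof}

\begin{proof}[Proof of Proposition \ref{p:suff}]
Let $K=\overline B(0,\eps)$, and let $u$ be given by Proposition \ref{p:psh} for $16\omega$. Then $u\le\phi_\pm+C$. Choose $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. The form $e^{it_0\tau}\bar\partial\chi(\im\tau)$ is closed, bounded uniformly in $t_0$, and supported where $u\ge0$. By (T1) it equals $\bar\partial v$ on $\Omega$, where
\[
\int_\Omega|v|^2e^{-2u}(1+|z|^2)^{-d-4}\le C.
\]
The functions
\[
F_+=e^{it_0\tau}(1-\chi(\im\tau))+v,\qquad F_-=e^{it_0\tau}\chi(\im\tau)-v
\]
are holomorphic on $\Omega$, and their sum is $e^{it_0\tau}$. As $|t_0|\le\eps$, the first term of $F_\pm$ is at most $Ce^{\phi_\pm}$. The mean value inequality on balls of radius $c\br z^{-\deg P}$ gives $|F_\pm|\le C\br z^Ne^{\phi_\pm}$ on $\Omega'$, uniformly in $t_0$. Let $\mu_\pm$ be the distributions provided by Lemma \ref{l:mu}. By (T3), $f(0,t_0)=\br{\mu_++\mu_-,f}$, and the estimate follows.
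\end{proof}

We now prove the converse. Write $V_\eps=\{(x,t)\,|\,|x|<\eps,\ |t|<\eps\}$.

\begin{proposition}\label{p:nec}
Let $\omega$ be a weight function with $\omega(s)=o(s)$. Suppose that for each $\eps>0$ there is $C_\eps\geq1$ such that
\[
|f(0,t_0)|\le C_\eps\sup_{V_\eps\backslash\R^d}|f(x,t)|e^{-\omega^*(|t|)},\qquad f\in C^\infty_P(\R^{d+1}),\ |t_0|\le\eps/2.
\]
Then $\omega$ is admissible.
\end{proposition}
\begin{proof}
We may assume that $\omega$ is unbounded, so that $\omega^*(t)\to\infty$ as $t\to0$. The Hahn--Banach theorem gives a measure $\nu$ on $\overline{V_\eps}\backslash\R^d$ of total variation at most $C_\eps$ such that $f(0,t_0)=\int fe^{-\omega^*}d\nu$. The entire functions
\[
F_\pm^{t_0}(z)=\int_{\pm t>0}e^{i(x\zeta+t\tau)-\omega^*(|t|)}d\nu
\]
satisfy
\begin{equation}\label{e:F}
\begin{aligned}
&F_+^{t_0}+F_-^{t_0}=e^{it_0\tau}&&\text{if }P(z)=0,\\
&|F_\pm^{t_0}(z)|\le C_\eps e^{\eps|\im\zeta|-\omega(|\im\tau|)}&&\text{if }\pm\im\tau\ge0.
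\end{aligned}
\end{equation}

\emph{Step 1: $\omega(s)=o(s^\theta)$.} Suppose that $\omega(s_n)\ge\delta s_n^\theta$ with $\delta>0$ and $s_n\to\infty$. Choose real $(\xi_n,\tau_n)$ as in \eqref{e:sharp} for $s=s_n$. By \eqref{e:cplx}, a subsequence of the polynomials
\[
p_n(\zeta,w)=P(\xi_n+s_n^\theta\zeta,\tau_n+s_nw)/\widetilde P(\xi_n,\tau_n;s_n)
\]
converges to a polynomial $p$. By \eqref{e:sharp}, $p(\cdot,0)$ is not constant. Choose a unit vector $e\in\C^d$ such that $\varsigma\mapsto p(\varsigma e,0)$ is not constant. By Rouch\'e's theorem there are $R>0$ and $r\in(0,1)$ such that, for large $n$ and $|w|\le r$, the polynomial $\varsigma\mapsto p_n(\varsigma e,w)$ has no zero on $|\varsigma|=R$ and a fixed positive number of zeros inside.

Take $\eps<\delta r/(8R)$ and put $F=F_+^0$. By \eqref{e:F},
\[
|F(1-F)|\le2C_\eps^2e^{2\eps|\im\zeta|-\omega(|\im\tau|)}\qquad\text{if }P(z)=0.
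\]
Let $U_n(w)$ be the maximum of $\log|F(1-F)|$ at the points $(\xi_n+s_n^\theta\varsigma e,\tau_n+s_nw)$ given by these zeros $\varsigma$. By (T4), $U_n$ is subharmonic or identically $-\infty$. By concavity of $\omega$,
\[
U_n(w)\le C+(2\eps R-\delta|\im w|)s_n^\theta.
\]
The mean of $|\im w|$ over any circle of radius $r/2$ is at least $r/4$. So $U_n\to-\infty$ uniformly on $|w|\le r/4$. Follow one zero $\varsigma(w)$ continuously as $w$ runs from $-ir/4$ to $ir/4$. Along the resulting path $F(1-F)$ is uniformly small. But by \eqref{e:F}, $F$ is close to $1$ at the start and close to $0$ at the end. This is a contradiction.

\emph{Step 2: windows.} Fix $c$. We show that
\begin{equation}\label{e:win}
\lim_{a\to\infty}\int_a^{\lambda(c,a)}\frac{\omega(s)}{s^{1+\theta}}\,ds=0.
\end{equation}
This completes the proof. Indeed, Step 1 settles type III, and \eqref{e:win} with Lemma \ref{l:type} settles the other two types, because $[S,S^2]$ is covered by boundedly many intervals $[a,a^{1+\delta}]$ with $a\ge S$.

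Fix $\eps>0$. Let $[a,b]$ be a $c$-window with $a$ large, and let $\xi,j$ be as in its definition. Choose $\xi'$ with $|\xi'-\xi|\le a^\theta\le|\xi'|$. Then $y_j(\xi')\le C_0a$ by \eqref{e:Y}, while $y_1(\xi')$ is large by \eqref{e:hypo}. Put
\[
t_0=\frac{\omega(C_0a)}{2C_0a}\le\frac\eps2,\qquad\Psi=F_-^{t_0}+F_+^{-t_0},\qquad q(y)=\min\{t_0y,\omega(y)\}.
\]
At every zero of $P$, \eqref{e:F} gives
\begin{equation}\label{e:Psi}
\big||\Psi|-e^{-t_0|\im\tau|}\big|\le2C_\eps e^{\eps|\im\zeta|-\omega(|\im\tau|)}.
\end{equation}
Define
\[
v(\zeta)=\max_{|I|=j}\sum_{i\in I}\log|\Psi(\zeta,\tau_i(\zeta))|-m\log(1+2C_\eps),
\]
where $I$ runs over the $j$-element subsets of $\{1,\dots,m\}$. The products $\prod_{i\in I}\Psi(\zeta,\tau_i(\zeta))$ are the roots of a monic polynomial with entire coefficients, so (T4) applies to $v$. Each $I$ contains an index $i\ge j$. Thus \eqref{e:Psi} yields
\[
v(\zeta)\le m\eps|\im\zeta|-q(y_j(\zeta)).
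\]
For $y\le C_0a$ we have $t_0y\le\omega(y)/2$. Taking $I=\{1,\dots,j\}$ in \eqref{e:Psi} therefore gives $v(\xi')\ge-C'_\eps-m\omega(C_0a)$ for large $a$.

For a real unit vector $e$, the function $\varsigma\mapsto v(\xi'+\varsigma e)-m\eps|\im\varsigma|$ is subharmonic and non-positive in each half-plane. It is thus bounded by the Poisson integral of its values on $\R$. Average this bound over $|\varsigma|=a^\theta$, use the sub-mean value property at $\varsigma=0$, and then average over $e$. We obtain
\begin{equation}\label{e:poisson}
\int_{\R^d}\frac{q(y_j(\eta))}{(a^\theta+|\eta-\xi'|)^{d+1}}\,d\eta\le C\Big(\eps+\frac{C'_\eps+\omega(a)}{a^\theta}\Big),
\end{equation}
with $C$ depending only on $P$.

Let $s=2^ka\le b$, $k\in\N_0$. There is $\eta_s$ with $|\eta_s-\xi|\le s^\theta$ and $y_j(\eta_s)\ge cs$. By Lemma \ref{l:gap}, $y_j\ge cs/4$ on the real ball of radius $c_0(cs/4)^\theta$ about $\eta_s$. This ball lies in $|\eta-\xi'|\le3s^\theta$. Since $t_0\ge\omega(s)/(2C_0s)$, we have $q(cs/4)\ge c\,\omega(s)/(8C_0)$. Moreover,
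\[
\sum_{s=2^ka}s^{-\theta(d+1)}1_{|\eta-\xi'|\le3s^\theta}\le C(a^\theta+|\eta-\xi'|)^{-d-1}.
\]
So the left side of \eqref{e:poisson} dominates $\sum_{s=2^ka\le b}\omega(s)s^{-\theta}$, and hence $\int_a^b\omega(s)s^{-1-\theta}ds$, up to a factor depending only on $P$ and $c$. Let $a\to\infty$, using Step 1, and then let $\eps\to0$. This proves \eqref{e:win}.
\end{proof}

\section{Boundary values of zero solutions of $P(D)$}\label{s:bv}
Our aim here is the following result.

\begin{proposition}\label{p:bv}
Let $\omega$ be as in Theorem \ref{t:B} and satisfy its condition $(i)$. Let $f\in C^\infty_{P,[\omega]}(V\backslash X)$ and let $K\subset X$ be compact and convex. Then the two limits
\[
\lim_{t\to0^\pm}\sum_{j=0}^{m-1}\int D_t^jf(x,t)\varphi_j(x)\,dx
\]
exist for $\varphi\in\D_{P,[\omega]}(K)$ and are continuous in $\varphi$. The convergence is uniform on every set on which all the norms $\|\cdot\|_{k\omega}$ are bounded. In particular, $\bv f\in\D'_{P,[\omega]}(X)$ exists.
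\end{proposition}

We begin by transferring the decay of $\cL\varphi$ from real to complex frequencies.

\begin{lemma}\label{l:test}
Let $\omega$ be a weight function with $\log s=o(\omega(s))$, let $K$ be compact and convex, and put $\mathcal B=\{\varphi\in\D_K^m\,|\,\|\varphi\|_\omega\le1\}$.
\begin{itemize}
\item[$(i)$] $\mathcal B$ is bounded in $\D_K^m$.
\item[$(ii)$] $|\widehat\varphi_j(-\xi)|\le C\br\xi^Ne^{-\omega(y_1(\xi))/12}$ for $\varphi\in\mathcal B$ and all $j$.
\item[$(iii)$] Suppose that $\omega(s)=o(s^\theta)$ and let $\eps>0$. For $\varphi\in\mathcal B$ and $a=(\zeta_0,\tau_0)\in\C^{d+1}$ there is a holomorphic function $F_a\equiv\cL\varphi$ on $B(a,1)$ with
\[
|F_a|\le C\br a^N\exp\big(h_{K_\eps}(-\im\zeta_0)-\omega(|\im\tau_0|)/12\big).
\]
\end{itemize}
The constants are independent of $\varphi$, $\xi$ and $a$.
\end{lemma}
\begin{proof}
Let $Q\ne0$ be a high power of the discriminant, with respect to $\tau$, of the square-free part of $P$. The mutual distances of the distinct roots of $P(\eta,\cdot)$ are bounded below by a power of this discriminant divided by $C\br\eta^N$. Suppose that $Q(\eta)\ne0$, and take any set of these roots with their multiplicities. The Hermite interpolation polynomial of $\cL\varphi(\eta,\cdot)$ at these roots then has coefficients bounded by
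\begin{equation}\label{e:herm}
C|Q(\eta)|^{-1}\br\eta^Ne^{-\omega(y)},
\end{equation}
where $y$ is the least value of $|\im\tau|$ on the set.

$(i)$ Take all the roots in \eqref{e:herm}. By \eqref{e:hypo}, $Q(\eta)\widehat\varphi_j(-\eta)$ is rapidly decreasing, uniformly for $\varphi\in\mathcal B$. So $Q(-D)\varphi_j$ is bounded in $\D_K$. Convolving with a fundamental solution of $Q(-D)$ gives $(i)$. It follows that
\begin{equation}\label{e:PW}
|\widehat\varphi_j(-\zeta)|\le Ce^{h_K(-\im\zeta)}.
\end{equation}

Next, fix $\xi$ and $s\ge s_0$ with $r=c_0s^\theta\ge16$. By Lemma \ref{l:gap} we can factor $P=P'P''$ over $|\zeta-\xi|<r$, where $P''$ is the monic factor containing the roots with $|\im\tau|>\bar s(\xi,s)$. Both factors have holomorphic coefficients. Let $R=\sum R_i(\zeta)\tau^i$ be the remainder of $\cL\varphi$ on division by $P''$. For suitable $A=C(\br\xi+s)^N$, \eqref{e:PW} and \eqref{e:herm} show that $v=\log(|QR_i|/A)$ satisfies
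\[
v(\zeta)\le h_K(-\im\zeta)\ \text{ on the ball},\qquad v\le-\omega(s)\ \text{ at its real points}.
\]
Let $\zeta=\eta+i\rho e$ with $e$ a real unit vector, $\rho>0$ and $|\zeta-\xi|\le r/4$. Apply the two constants theorem to $v(\eta+\varsigma e)-h_K(-e)\im\varsigma$ on the upper half-disc $|\varsigma|<r/2$. The harmonic measure of the diameter at $i\rho$ is at least $1-\frac4\pi\arctan\frac12>\frac13$. So $v(\zeta)\le h_K(-\im\zeta)-\omega(s)/3$. Dividing by $Q$ with (T2), we get
\begin{equation}\label{e:R}
|R_i(\zeta)|\le C(\br\xi+s)^Ne^{h_K(-\im\zeta)-\omega(s)/3},\qquad|\zeta-\xi|\le r/4-1.
\end{equation}

$(ii)$ For large $\xi$ take $s=y_1(\xi)/4$. Then $P''=P$ and $R=\cL\varphi$, so \eqref{e:R} applies. For bounded $\xi$ use \eqref{e:PW}.

$(iii)$ Take $s=|\im\tau_0|/4$ and $\xi=\re\zeta_0$. If $s$ is bounded or $|\im\zeta_0|>r/8$, then $\omega(4s)\le\eps|\im\zeta_0|+C$, and $F_a=\cL\varphi$ works by \eqref{e:PW}. Otherwise $P'$ has no zero in $B(a,1)$, and $F_a=R$ works by \eqref{e:R}.
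\end{proof}

The second lemma lets us treat the Beurling and Roumieu cases together.

\begin{lemma}\label{l:sigma}
Let $\omega$ and $f$ be as in Proposition \ref{p:bv}, and let $W\Subset V$. There is a regular admissible weight function $\sigma$ with $\sigma=O(\omega)$ (with $\sigma=o(\omega)$) such that $|f(x,t)|\le Ce^{\sigma^*(|t|)}$ on $W\backslash X$.
\end{lemma}
\begin{proof}
In the Beurling case take $\sigma=k\omega$. In the Roumieu case let $M(t)$ be the larger of $1$ and the supremum of $|f(x,t')|$ over the points of $W$ with $|t'|\ge t$. For every $k>0$ we have $\log M\le(k\omega)^*+C_k$, and hence $\omega_M\le k\omega+C_k$. Set
\[
\sigma(s)=2\omega_M(s)+\sqrt{\omega(s)\log(1+s)}.
\]
This is a regular weight function with $\sigma=o(\omega)$. It is admissible because $J_S(\omega)$ is bounded. The estimate follows from \eqref{e:M}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bv}]
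Choose $\eps\le1$ and $W\Subset V$ with $K_{2\eps}\times[-4\eps,4\eps]\subset W$, and take $\sigma$ from Lemma \ref{l:sigma}. We apply Lemma \ref{l:test}$(iii)$ to $384\sigma$, and then Lemma \ref{l:mu} to $2\sigma$ and $K_\eps$. The functional $g\mapsto\sum_j\int D_t^jg(x,0)\varphi_j(x)dx$ has transform $\cL\varphi$. So (T3) yields
\[
\Big|\sum_j\int D_t^jg(x,0)\varphi_j(x)\,dx\Big|\le C\|\varphi\|_{384\sigma}\sup_{x\in K_{2\eps},\ 0<t\le3\eps}|g(x,t)|e^{-(2\sigma)^*(t)}
\]
for all zero solutions $g$ near $K_{2\eps}\times[0,3\eps]$. Take $g(x,t)=f(x,t+t_1)-f(x,t+t_2)$ with $0<t_1,t_2<\eps$. We have $|g|\le2Ce^{\sigma^*(t)}$ and $(2\sigma)^*\ge2\sigma^*$. Also $g\to0$ uniformly away from $t=0$ as $t_1,t_2\to0$. So the supremum tends to $0$. Hence the limit as $t\to0^+$ exists uniformly on $\{\|\varphi\|_{384\sigma}\le1\}$ and is bounded there. The limit as $t\to0^-$ is treated in the same way. Since $\|\cdot\|_{384\sigma}$ is continuous on $\D_{P,[\omega]}(K)$, the result follows.
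\end{proof}

\section{Main results}\label{s:main}
We first prove the normal family theorem.

\begin{proof}[Proof of Theorem \ref{t:A}]
Suppose that $\omega_M$ is admissible. For $0<\delta<\min\{1,\theta\}$, the weight function $\omega=2\omega_M+s^\delta$ is regular and admissible, and $\log M\le\omega^*$ by \eqref{e:M}. Proposition \ref{p:suff}, translated in $x$, shows that the family is locally bounded near $V\cap\R^d$. Elsewhere this is clear, so the family is normal. Conversely, if $M$ has the Levinson property, then \eqref{e:M} and Proposition \ref{p:nec} show that $\omega_M$ is admissible.

It remains to translate the criterion. Write $g=\log M$ and $\omega=\omega_M$. The two unconditional cases follow from $\omega(s)=o(s)$.

For type III, admissibility means $\omega(s)=o(s^\theta)$. The conjugate of $\delta s^\theta$ is a constant times $\delta^{1/(1-\theta)}t^{-\theta/(1-\theta)}$ when $\theta<1$, so \eqref{e:M} gives $(d)$.

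For type II and $\theta=1$, the integral $J_S(\omega)$ lies between $S^{-2}\omega(S^2)\log S$ and $S^{-1}\omega(S)\log S$. So admissibility means $\omega(s)=o(s/\log s)$. If $g(t)\le e^{\delta/t}$ for small $t$, then $\omega(s)\le\sqrt s+2\delta s/\log s$ for large $s$. If $\omega(s)\le\delta s/\log s$ for large $s$, then $g(t)\le Ce^{2\delta/t}$ by \eqref{e:M}. This gives $(b)$.

For type I we may assume that $g$ is unbounded. Let $T(u)=\sup\{t\,|\,g(t)>u\}$ for large $u$. Then $\omega(s)\ge u$ if $s\ge u/T(u)$, and $\omega(s)\le2u$ otherwise. By Fubini's theorem, the three integrals
\[
\int^\infty\frac{\omega(s)}{s^{1+\theta}}\,ds,\qquad\int^\infty\Big(\frac{T(u)}u\Big)^\theta du,\qquad\int_0t^{\theta-1}\int_1^{g(t)}u^{-\theta}\,du\,dt
\]
converge or diverge together. This gives $(a)$ and $(c)$.
\end{proof}

Two more propositions are needed for Theorem \ref{t:B}. In both, $\omega$ is as in that theorem and satisfies its condition $(i)$. The first determines the kernel of $\bv$.

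\begin{proposition}\label{p:ker}
Let $V$ be open. If $f\in C^\infty_{P,[\omega]}(V\backslash X)$ and $\bv f=0$, then $f\in C^\infty_P(V)$.
\end{proposition}
\begin{proof}
Put $\kappa(\rho)=\omega(Y_m(0,\rho^{1/\theta}))$, so that $\omega(y_j(\xi))\le\kappa(|\xi|)$ for all $j$. We claim that $\int^\infty\kappa(\rho)\rho^{-2}d\rho<\infty$. For type I this follows from \eqref{e:Y}. For the other types, the semialgebraic function $Y_m(0,s)/s$ must tend to $0$, so it is $O(s^{-\delta})$ for some $\delta>0$. Since $\omega(s)=O(s^\theta)$, we get $\kappa(\rho)=O(\rho^{1-\delta})$.

Choose integers $N_n$ with $N_n/\kappa(2^{n+1})\to\infty$ and $\sum N_n2^{-n}<\infty$. For each $n\ge n_0$ take $N_n$ copies of the uniform distribution on a centred cube of side $C2^{-n}$, with $C$ large. Let $\chi_{n_0}$ be the convolution of all of them. Then $|\widehat\chi_{n_0}(\xi)|\le e^{-N_n}$ for $2^n\le|\xi|<2^{n+1}$, $n\geq n_0$. So $\chi_{n_0}$ is a smooth probability density with $\widehat\chi_{n_0}=O(e^{-k\kappa(|\xi|)})$ for all $k$. Its support shrinks to $\{0\}$ as $n_0\to\infty$.

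Work near a point of $X$, and let $f_{n_0}=f*_x\chi_{n_0}$. Tuples whose entries are $0$ or $D^\alpha\chi_{n_0}(x-\cdot)$ have all norms $\|\cdot\|_{k\omega}$ bounded, uniformly in $x$. By Proposition \ref{p:bv} and $\bv f=0$, each derivative $D_x^\alpha D_t^jf_{n_0}$ with $j<m$ extends continuously across $t=0$. Hence $f_{n_0}$ is a distributional zero solution across $t=0$, and so it is smooth there. By Lemma \ref{l:sigma}, $|f_{n_0}|\le Ce^{\sigma^*(|t|)}$ uniformly in $n_0$. Proposition \ref{p:suff} shows that the $f_{n_0}$ are locally uniformly bounded. A subsequence therefore converges to a zero solution, which extends $f$.
\end{proof}

The second proposition represents functionals by Poisson type integrals.

\begin{proposition}\label{p:surj}
Let $K$ be compact and convex, and let $T$ be a continuous linear form on $\D_{P,[\omega]}(K)$. There is $f\in C^\infty_{P,[\omega]}(\R^{d+1}\backslash\R^d)$ with $\bv f=T$ on $\D_{P,[\omega]}(K)$.
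\end{proposition}
\begin{proof}
On $Z_0$ we have $\br{(\xi,\tau)}\le C\br{\im\tau}^N$ by \eqref{e:hypo}. We claim that there are Radon measures $\nu_l$ on $Z_l$ such that
\[
\br{T,\varphi}=\sum_l\int\partial_\tau^l\cL\varphi\,d\nu_l,\qquad\int e^{-k\omega(|\im\tau|)}d|\nu_l|<\infty
\]
for some $k>0$ (for all $k>0$). Let $E_k$ be the Banach space of tuples $(g_l)$ with $g_le^{k\omega(|\im\tau|)}\in C_0(Z_l)$, and let $\iota\varphi=(\partial_\tau^l\cL\varphi|_{Z_l})_l$. In the Beurling case $|\br{T,\varphi}|\le C\|\iota\varphi\|_{E_k}$ for some $k$, and the Hahn--Banach and Riesz theorems give the claim.

In the Roumieu case, $\iota$ maps $\D_{P,\{\omega\}}(K)$ continuously into the (DF)-space $E=\varinjlim_{k\to0}E_k$. By Lemma \ref{l:test}$(i)$, the steps of $\D_{P,\{\omega\}}(K)$ are Banach spaces with compact inclusions, so it is a Montel space. A bounded set of $E$ lies in the closure of a ball of some $E_k$. Its elements therefore satisfy $|g_l|\le Ce^{-k\omega(|\im\tau|)}$, and its preimage under $\iota$ is bounded. Baernstein's lemma \cite{Baernstein} says that a continuous linear mapping from a Montel space into a (DF)-space under which bounded sets have bounded preimages is a topological embedding. So $T$ extends continuously to $E$, and the claim follows.

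Let $Z_l^+$ be the part of $Z_l$ where $\im\tau\ge0$, and $Z_l^-$ its complement in $Z_l$. Define
\[
f(x,t)=\pm\sum_l\int_{Z_l^\pm}\partial_\tau^le^{i(x\xi+t\tau)}\,d\nu_l,\qquad\pm t>0.
\]
The integrands are zero solutions, by the definition of $Z_l$. Each of their derivatives is bounded by
\[
C(1+|t|)^me^{(2k\omega)^*(|t|)-k\omega(|\im\tau|)}.
\]
Hence $f\in C^\infty_{P,[\omega]}(\R^{d+1}\backslash\R^d)$. Finally,
\[
\sum_j\int D_t^jf(x,t)\varphi_j(x)\,dx=\pm\sum_l\int_{Z_l^\pm}\partial_\tau^l(e^{it\tau}\cL\varphi)\,d\nu_l.
\]
As $Z_l\subseteq Z_{l'}$ for $l'\le l$, dominated convergence gives $\bv f=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
$(i)\Rightarrow(ii)$ By Propositions \ref{p:bv} and \ref{p:ker}, only surjectivity remains to be shown. Let $T\in\D'_{P,[\omega]}(X)$. For each open convex $B\Subset X$, Proposition \ref{p:surj} provides $f_B$ with $\bv f_B=T$ on $\D_{P,[\omega]}(\overline B)$. The sets $V_B=V\cap(B\times\R)$ together with $V\backslash X$ cover $V$. Take a locally finite smooth partition of unity subordinate to this cover. Put $g=\sum_B\psi_Bf_B$ on $V\backslash X$, where $\psi_B$ is the member belonging to $V_B$.

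By Proposition \ref{p:ker}, $f_B-f_{B'}$ extends smoothly to $V_B\cap V_{B'}$. So $g-f_B$ extends smoothly to $V_B$ for every $B$, and $P(D)g$ extends to a function $h\in C^\infty(V)$. Since $V$ is $P$-convex for supports, $h=P(D)v$ for some $v\in C^\infty(V)$ \cite[Section 10.6]{H2}. Then $f=g-v$ is a zero solution on $V\backslash X$ that differs from each $f_B$ by a smooth function on $V_B$. Hence $f\in C^\infty_{P,[\omega]}(V\backslash X)$ and $\bv f=T$.

$(ii)\Rightarrow(iii)$ Convex open sets are $P$-convex for supports. Let $\varphi\in\D_{P,[\omega]}(K)$, and apply $(ii)$ to a convex neighbourhood $W\Subset V$ of $K$. The Banach--Steinhaus theorem, used on the Banach spaces (the Fr\'echet space) belonging to $W$, shows that $f\mapsto\br{\bv f,\varphi}$ is continuous. So the kernel of $\bv$ is closed.

$(iii)\Rightarrow(i)$ Let $\sigma=\omega$ (let $\sigma$ be any weight function with $\sigma=o(\omega)$). Let $\mathscr B$ be the Banach space of $f\in C^\infty_P(V_\eps\backslash\R^d)$ with $\sup|f|e^{-\sigma^*}<\infty$. It embeds continuously into $C^\infty_{P,[\omega]}(V_\eps\backslash\R^d)$, so $\mathscr B\cap C^\infty_P(V_\eps)$ is closed in $\mathscr B$. By the closed graph theorem, the inclusion of this subspace into $C^\infty_P(V_\eps)$ is continuous. Proposition \ref{p:nec} now shows that $\sigma$ is admissible. This settles the Beurling case.

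In the Roumieu case, suppose that $J_S(\omega)$ is not bounded as $S\to\infty$. Choose $S_n\to\infty$ and finite $R_n\le\Lambda(S_n)$ with $\int_{S_n}^{R_n}\omega(s)s^{-1-\theta}ds\ge4^n$. Then
\[
\sigma(s)=\sum_n2^{-n}\min\{\omega(s),\omega(R_n)\}
\]
is a weight function with $\sigma=o(\omega)$ and $J_{S_n}(\sigma)\ge2^n$. This is a contradiction.
\end{proof}

\section{Semi-elliptic polynomials and further examples}\label{s:ex}
\subsection{Semi-elliptic polynomials}
Let $P$ be semi-elliptic, with $n_i=\deg_{\xi_i}P$ and $n=\max n_i$. Put $\varrho(\xi)=\sum|\xi_i|^{n_i/m}$. Then $|P(\xi,\tau)|\asymp(|\tau|+\varrho(\xi))^m$ for large real arguments, and $|\tau_j(\xi)|\le C(1+\varrho(\xi))$. It follows that $y_j\asymp\varrho$ at infinity and that $\widetilde P\asymp(s+|\tau|+\varrho)^m$. Since $|\partial_\xi^\alpha P|\le C(1+|\tau|+\varrho)^{m-m|\alpha|/n}$, we have $\theta\ge m/n$. The reverse inequality follows from \eqref{e:slow}. Moreover $Y_j(0,s)\asymp s$ for large $s$. Thus
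\[
\theta=m/n,\qquad\text{and $P$ is of type I}.
\]
In particular, $\theta=1$ for elliptic operators and $\theta=1/2$ for $\partial_t-\Delta_x$.

By Lemma \ref{l:test}$(ii)$, a tuple belongs to $\D_{P,[\omega]}(K)$ precisely when $\widehat\varphi_j=O(e^{-k\omega(\varrho(\xi))})$ for all $j$ and all (some) $k$. Hence $\D'_{P,[\omega]}(X)$ is the $m$-th power of an anisotropic ultradistribution space. For $\omega(s)=s^\alpha$ it has Gevrey order $m/(\alpha n_i)$ in $x_i$. When all $n_i$ agree, this recovers the exactness of the sequences in \cite[Theorem 1.1]{DK}.

The indices of \cite{DK} satisfy $y_1(\xi)\ge c|\xi|^{a_0}$ and $|\tau_j(\xi)|\le C|\xi|^{b_0}$ for large $\xi$. If $a_0=b_0$, then $|P(\xi,\tau)|\asymp(|\xi|^{b_0}+|\tau|)^m$ for large real arguments. So $P$ is then semi-elliptic with all $n_i=mb_0$, as stated in the introduction.

\subsection{Roots of different sizes}
Let $P=(\tau^2+|\xi|^2)(\tau-i|\xi|^2)$. Leibniz' rule gives $\theta\ge1/2$. Since $y_3=|\xi|^2$ for large $\xi$, we have $\theta=1/2$ and type I. Take $\omega(s)=s^\alpha$ with $\alpha<1/2$. By Lemma \ref{l:test}$(ii)$, the test tuples are the triples of Gevrey order $1/\alpha$ for which $\varphi_0-i\Delta\varphi_1-\Delta^2\varphi_2$ has the smaller order $1/(2\alpha)$. This space is not the cube of a scalar class.

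\subsection{A polynomial of type III}
Let $d=1$ and $P=(\tau-\xi^2)^2+i\xi^3$. Put $B=s+|\tau-\xi^2|+|\xi|^{3/2}$. Then $y_1=y_2=|\xi|^{3/2}/\sqrt2$, $\widetilde P\asymp B^2$ and $|\partial_\xi^kP|\le CB^{2-k/3}$. The last bound is attained, up to a constant, for $k=2$ at $\xi=s^{2/3}$, $\tau=\xi^2$. For $s=1$ we have $|P|\asymp B^2$ at infinity, and all derivatives of $P$ are $o(B^2)$. So $P$ is hypoelliptic and $\theta=1/3$.

If $y_j(\xi)\le a$, then $Y_j(\xi,s)\le C(a+s^{1/2})$. Hence $P$ is of type III, and $M$ has the Levinson property if and only if $\log M(t)=o(t^{-1/2})$.

\subsection{A polynomial of type II}
Let $d=2$ and
\[
P=\tau^8+\xi_2^4(\tau^2+\xi_1^2)+\xi_1^6+i\xi_2^5.
\]
For real arguments, $|P|$ is comparable to the sum of the moduli of its monomials. Every derivative of these monomials is $o(|P|)$ at infinity, so $P$ is hypoelliptic. With $u=s+|\tau|$ we have
\[
\widetilde P\asymp u^8+\xi_2^4(u^2+\xi_1^2)+\xi_1^6+|\xi_2|^5.
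\]
Replacing factors $\xi_i$ by $u$ in any monomial of $P$ keeps it below $C\widetilde P$, whence $\theta\ge1$. Evaluating $\partial_{\xi_1}^2P$ at $(\xi,\tau)=(0,s^2,0)$ gives $\theta=1$. All roots are $O(|\xi|^{3/4})$, so $P$ is not of type I.

At $\xi=(0,S^2)$ and $\tau=0$ we have $|\partial_\tau^2P/P|=2S^{-2}$. Thus $y_1(0,S^2)\le CS$. For $\eta=(s,S^2)$ with $S\le s\le S^{4/3}$ we have $\widetilde P(\eta,\tau;s)\le C|P(\eta,\tau)|$ for all real $\tau$, and so $y_1(\eta)\ge s/C$. Hence $[CS,S^{4/3}]$ is a $c$-window for a fixed $c$ and all large $S$. The polynomial is therefore of type II, and $M$ has the Levinson property if and only if $t\log^+\log M(t)\to0$.

\end{document}
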